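\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\newcommand\BB{\mathbb{B}}
\newcommand\ii{\mathrm{i}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Simplicial volume of complex hyperbolic surfaces]
{On the simplicial volume of complex hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For complex hyperbolic space of any dimension, we determine the supremum of
  the alternated cup square of Cartan's angular invariant. We deduce that the
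  simplicial volume of a closed complex hyperbolic surface is at least $16$
  times its Euler characteristic. The known upper bound for this ratio is
  $24$; its exact value is not determined here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A closed complex hyperbolic surface is a quotient $M=\Gamma\backslash\BB^2$ of
the open unit ball in $\CC^2$ by a torsion-free cocompact lattice
$\Gamma\subset\PU(2,1)$. We give the ball $\BB^N\subset\CC^N$ the invariant
metric of holomorphic sectional curvature $-1$ and denote its K\"ahler form by
$\omega$. By the Gauss--Bonnet theorem,
\begin{equation}\label{eq:gauss_bonnet}
  \int_M\omega^2=\frac{16\pi^2}{3}\cdot\chi(M).
\end{equation}

The \emph{simplicial volume} $\|X\|$ of a closed oriented manifold $X$ is the
infimum of $\sum|a_i|$ over all real singular cycles $\sum a_i\sigma_i$
representing its fundamental class. By the proportionality principle
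\cite{Gromov}, the ratio $\|M\|/\chi(M)$ is the same for all closed complex
hyperbolic surfaces.

\begin{question}\label{que:main}
  What is the value of $\|M\|/\chi(M)$?
\end{question}

For the other two symmetric spaces of non-compact type in dimension four, the
answer is known; see Table~\ref{tab:values}. For real hyperbolic space $\HH^4$,
it is due to Gromov and Thurston (see \cite{Gromov}) and involves the maximal
volume $v_4$ of a geodesic simplex. For $\HH^2\times\HH^2$, it is due to Bucher
\cite{Bucher}.

For $\BB^2$, Pieters \cite{Pieters} has given the bounds
\[\frac{16}{3}\cdot\chi(M)\le\|M\|\le 24\cdot\chi(M).\]
The lower one comes from the fact that the K\"ahler class has Gromov norm $\pi$
\cite{DomicToledo}. The general estimate for products of two classes of degree
two in \cite{Bucher}, \cite{HeuerLoeh} allows one to replace $16/3$ by $8$, and
we know of no better lower bound.

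\medskip

We do not answer Question~\ref{que:main} completely, but we determine the ratio
up to a factor of $3/2$. For this, we study the cocycle that represents
$\omega^2$. For $p,q$ in the closed ball $\overline{\BB}{}^N$, let
\[g(p,q):=1-(p,q),\qquad\theta(p,q):=\arg g(p,q)\in(-\pi/2,\pi/2),\]
where $(\cdot,\cdot)$ is the standard Hermitian product. Note that $g(p,q)$ has
positive real part unless $p=q$ lies on the sphere $\partial\BB^N$; in that case
we set $\theta(p,q):=0$.

\begin{definition}\label{def:pfaffian}
  \emph{Cartan's angular invariant} of $p,q,r\in\overline{\BB}{}^N$ is
  \[A(p,q,r):=\theta(p,q)+\theta(q,r)+\theta(r,p).\]
  For five points $p_0,\dots,p_4$, we write $A_{ijk}:=A(p_i,p_j,p_k)$ and define
  their \emph{Pfaffian} as
  \[\Pf:=A_{012}A_{034}-A_{013}A_{024}+A_{014}A_{023}.\]
\end{definition}

Since $|A|\le\pi/2$, each of the three products is bounded by $\pi^2/4$. Our
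main estimate says that the same bound holds for the whole sum:

\begin{theorem}\label{thm:pfaffian}
  Let $N\ge1$. For any five points of $\overline{\BB}{}^N$, we have
  \[|\Pf|\le\frac{\pi^2}{4}.\]
  Equality holds for five distinct points of $\partial\BB^N$ on a complex line.
\end{theorem}

On the circle $\partial\BB^1$, the invariant $A$ is a multiple of the
orientation cocycle, and this is the known formula for the square of that
cocycle, which is applied to surface bundles in \cite{BucherCampagnolo}. For
$N\ge2$, the values of $A$ on the sphere fill an interval, and the estimate does
not follow from the cocycle identity and $|A|\le\pi/2$
(Remark~\ref{rem:formal}). It has the following consequence:

\begin{theorem}\label{thm:main}
  Let $X$ be a closed connected oriented smooth $4$-manifold, let
  $\rho:\pi_1(X)\to\PU(N,1)$ be a homomorphism, and let
  $\omega_\rho\in H^2(X,\RR)$ be the class obtained by pulling back $\omega$
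  along a smooth $\rho$-equivariant map $\widetilde X\to\BB^N$. Then
  \[\left|\int_X\omega_\rho^2\right|\le\frac{\pi^2}{3}\cdot\|X\|.\]
  In particular, every closed complex hyperbolic surface $M$ satisfies
  \[\|M\|\ge16\cdot\chi(M).\]
\end{theorem}

\begin{table}[ht]
  \centering
  \[\begin{array}{|c||c|c|c|}
    \hline
    \text{universal cover} & \HH^2\times\HH^2 & \BB^2 & \HH^4\\
    \hline\hline
    \|M\|/\chi(M) & 6 & \text{between $16$ and $24$} & 4\pi^2/(3v_4)\approx48.9\\
    \hline
  \end{array}\]
  \caption{Closed locally symmetric $4$-manifolds}
  \label{tab:values}
\end{table}

In Section~\ref{sec:five}, we prove Theorem~\ref{thm:pfaffian}. We first
describe the region in the polytope of all bounded cocycles on five points where
the estimate fails. Then we show that two inequalities for Gram matrices keep
Cartan's invariant out of this region. Theorem~\ref{thm:main} is deduced in
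Section~\ref{sec:manifolds}.

\section{Configurations of five points}\label{sec:five}

Let $Z$ be the compact convex polytope of all families
\[A_{ijk}=\theta_{ij}+\theta_{jk}+\theta_{ki},\qquad i,j,k\in\{0,\dots,4\},\]
with $|A_{ijk}|\le\pi/2$, where $(\theta_{ij})$ is an arbitrary real
skew-symmetric matrix. Equivalently, $A$ is an alternating $2$-cocycle on five
points bounded by $\pi/2$. We define $\Pf(A)$ for any such cocycle, bounded or
not, as in Definition~\ref{def:pfaffian}. Reading indices modulo $5$, we use the
coordinates
\begin{equation}\label{eq:coordinates}
  d_j:=\frac\pi2-A_{j-1,j,j+1},\qquad
  u:=A_{023}-d_1-d_4,\qquad
  v:=\frac\pi2-u-\sum_j d_j.
\end{equation}
Note that $d_j\ge0$ on $Z$.

\begin{lemma}\label{lem:identities}
  We have
  \begin{equation}\label{eq:bordered}
    \Pf(A)=\sum_{m=0}^4(-1)^m
    (\theta_{ij}\theta_{kl}-\theta_{ik}\theta_{jl}+\theta_{il}\theta_{jk}),
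  \end{equation}
  where $i<j<k<l$ are the indices different from $m$. In particular, $\Pf$ is
  alternating in the five indices. Furthermore,
  \begin{equation}\label{eq:other_triples}
    A_{j,j+2,j+3}=u+d_{j-1}+d_{j+1}
  \end{equation}
  for all $j$, and
  \begin{equation}\label{eq:pfaffian}
    \Pf(A)=\frac{\pi^2}{4}+uv-\sum_j d_jd_{j+1}.
  \end{equation}
\end{lemma}

\begin{proof}
  The right-hand side of \eqref{eq:bordered} is the Pfaffian of the
  skew-symmetric $6\times6$ matrix obtained by bordering $(\theta_{ij})$ with a
  first row $(0,1,\dots,1)$. Adding multiples of the first row and column to the
  others, we can replace $\theta_{ij}$ by
  $\theta_{ij}+\theta_{0i}-\theta_{0j}=A_{0ij}$. Then only the term $m=0$
  remains, and it is $\Pf(A)$.

  The number $u+\pi=A_{012}+A_{023}+A_{034}=\sum_j\theta_{j,j+1}$ does not change
  under a cyclic shift of the indices, which gives \eqref{eq:other_triples}.
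  Therefore,
  \begin{align*}
    \Pf(A)={}&\left(\tfrac\pi2-d_1\right)\left(\tfrac\pi2-d_4\right)
    -(u+d_2+d_4)(u+d_1+d_3)\\
    &+\left(\tfrac\pi2-d_0\right)(u+d_1+d_4),
  \end{align*}
  and expanding yields \eqref{eq:pfaffian}.
\end{proof}

\begin{lemma}\label{lem:polytope}
  Let $A\in Z$ with $|\Pf(A)|>\pi^2/4$. After renumbering the five indices, we
  have
  \begin{equation}\label{eq:region}
    u>0,\qquad v>0,\qquad uv>\sum_j d_jd_{j+1}.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $\Omega$ be the connected component of $A$ in the subset of $Z$ defined by
  $|\Pf|>\pi^2/4$. The part of $\Omega$ where $|\Pf|\ge|\Pf(A)|$ is compact, so
  $|\Pf|$ attains its maximum on $\Omega$. Among the points where it does so,
  choose $A'$ with as many values equal to $\pm\pi/2$ as possible.

  For an even permutation $(i,j,k,l,m)$ of the indices, let $f_{ij}:=A'_{klm}$.
  Then $f_{ji}=-f_{ij}$, and the cocycle identity says that
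  $\sum_{j\ne i}f_{ij}=0$ for each $i$. In this way, cocycles correspond to flows
  on the complete graph on five vertices. Let $G$ be the subgraph formed by the
  edges with $|f_{ij}|<\pi/2$.

  We claim that $G$ has no cycle of length $3$ or $4$. Otherwise, let $E$ be the
  cocycle of the unit flow around such a cycle. The cycle misses a vertex $m$, so
  $E$ vanishes on all triples not containing $m$. As $\Pf$ is alternating, we may
  assume $m\ne0$ when computing $\Pf(E)$. Then each of the three products has a
  vanishing factor, and $\Pf(E)=0$. Hence $\Pf(A'+sE)$ is an affine function of
  $s$. Since $A'+sE\in\Omega$ for small $|s|$, this function is constant by
  maximality. Increasing $s$ until one more value reaches $\pm\pi/2$ contradicts
  the choice of $A'$.

  Moreover, $G$ has no vertex of degree one, because a sum of three numbers
  $\pm\pi/2$ has absolute value at least $\pi/2$. So $G$ has no edges or is a
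  cycle of length $5$. In the first case, the relation $A'_{0ij}=\pi/2$ is a total
  order on $\{1,2,3,4\}$, since a cyclic triple would give $|A'_{ijk}|=3\pi/2$.
  This implies $|\Pf(A')|=\pi^2/4$, which is impossible.

  Therefore, $G$ and its complement are cycles of length $5$. At each vertex $i$,
  the two values $f_{ij}=\pm\pi/2$ have a sum of absolute value less than $\pi$,
  so they cancel. Numbering the vertices along the complement of $G$ in a
  suitable direction, we get $A'_{j-1,j,j+1}=\pi/2$ for all $j$.

  In this numbering, $A'$ has $d_j=0$, $|u|<\pi/2$ and $v=\pi/2-u$. By
  \eqref{eq:pfaffian},
  \[\Pf(A')=\pi^2/4+u(\pi/2-u)>-\pi^2/4.\]
  Hence $\Pf(A')>\pi^2/4$, and $u,v>0$ at $A'$. As $\Omega$ is connected, we have
  $\Pf>\pi^2/4$ on all of $\Omega$, that is, $uv>\sum_j d_jd_{j+1}\ge0$. In
  particular, $u$ and $v$ do not change sign on $\Omega$.
\end{proof}

Next, we record two restrictions on points of the sphere. The second one is the
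usual relation between the cross-ratios of four points; see
\cite{ParkerPlatis}, \cite{CunhaGusevskii}.

\begin{lemma}\label{lem:gram}
  Let $p_0,\dots,p_4\in\partial\BB^N$ be distinct, let $g_{ij}:=g(p_i,p_j)$, and
  \[a:=|g_{12}g_{34}|,\qquad b:=|g_{13}g_{24}|,\qquad c:=|g_{14}g_{23}|.\]
  Then $(A_{ijk})\in Z$, and we have
  \begin{multline}\label{eq:ptolemy}
    \sqrt{b\cos A_{013}\cos A_{024}}\\
    \le\sqrt{a\cos A_{012}\cos A_{034}}+\sqrt{c\cos A_{014}\cos A_{023}}
  \end{multline}
  and
  \begin{multline}\label{eq:determinant}
    a^2+b^2+c^2\le2ab\cos(A_{124}-A_{134})+2bc\cos(A_{123}-A_{124})\\
    +2ac\cos(A_{123}+A_{134}).
  \end{multline}
\end{lemma}

\begin{proof}
  Consider the Hermitian form $\langle(s,p),(t,q)\rangle:=s\bar t-(p,q)$ of
  signature $(1,N)$ on $\CC\oplus\CC^N$. The vectors $x_i:=(1,p_i)$ are isotropic,
  with $\langle x_i,x_j\rangle=g_{ij}$. For $i\ne0$, let $z_i:=x_i/g_{i0}$. The
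  differences $z_i-z_j$ lie in $x_0^\perp$, where the form is negative
  semi-definite, and
  \[-\langle z_i-z_j,z_i-z_j\rangle=2\Real\frac{g_{ij}}{g_{i0}g_{0j}}
    =\frac{2|g_{ij}|\cos A_{0ij}}{|g_{0i}g_{0j}|}.\]
  Hence $\cos A_{0ij}\ge0$. Since $|A_{0ij}|<3\pi/2$, this gives
  $|A_{0ij}|\le\pi/2$, and the other triples are treated in the same way.
  Furthermore, the displayed numbers are the squared distances between four points
  of a Euclidean space. Ptolemy's inequality for these points is
  \eqref{eq:ptolemy}.

  The Hermitian matrix $(g_{ij})_{1\le i,j\le4}$ is non-zero, has trace zero, and
  has at most one positive eigenvalue. So it has exactly one, and its determinant
  is at most $0$. This determinant equals
  \[a^2+b^2+c^2-2\Real(g_{12}g_{24}g_{43}g_{31}+g_{13}g_{32}g_{24}g_{41}
    +g_{12}g_{23}g_{34}g_{41}),\]
  which gives \eqref{eq:determinant}.
\end{proof}

The following two estimates will contradict Lemma~\ref{lem:gram} in the
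region~\eqref{eq:region}.

\begin{lemma}\label{lem:trigonometry}
  Let $d_0,\dots,d_4\ge0$ and $u,v$ satisfy \eqref{eq:region} and
  $u+v+\sum_j d_j=\pi/2$. Assume that $d_3=\max_j d_j$ and $d_0\le d_1$. Let
  \[y:=d_0+d_2,\qquad t:=v+d_3,\qquad\gamma:=v+d_4,\qquad D:=t+d_0+d_1.\]
  Then
  \begin{align}
    \sin d_0\sin(t+y)&\le\sin D\cdot\left(\cos d_1\sin y-\tfrac12\sin d_2\right),
    \label{eq:first}\\
    \sin d_1\sin d_4&<\sin u\cdot\sin D\cdot\tan\gamma\cdot\cos y.
    \label{eq:second}
  \end{align}
\end{lemma}

\begin{proof}
  The numbers $t,\gamma,D$ lie in $(0,\pi/2)$. Since $d_1\le d_3$ and
  $y\le d_1+d_3$, we have $d_1,y<\pi/4$.

  For \eqref{eq:first}, we combine the identities
  \begin{align*}
    \sin D\cos d_1&=\sin(t+d_0)+\sin d_1\cos D,\\
    \sin(t+d_0)\sin y&=\sin d_0\sin(t+y)+\sin d_2\sin t.
  \end{align*}
  They show that the right-hand side of \eqref{eq:first} exceeds the left-hand
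  side by
  \[\sin d_2\sin t+\sin y\sin d_1\cos D-\tfrac12\sin d_2\sin D.\]
  As $\sin y\ge\sin d_2$, it is enough to prove
  \begin{equation}\label{eq:auxiliary}
    2\sin t+2\sin d_1\cos D-\sin D\ge0.
  \end{equation}
  This is clear for $t\ge\pi/6$. For $t<\pi/6$, we have $d_1\le t$ and
  $D\le t+2d_1<\pi/2$. Replacing $D$ by $t+2d_1$ can only decrease the left-hand
  side of \eqref{eq:auxiliary}, and turns it into
  \[\sin t-4\sin d_1\sin\frac{d_1}{2}\sin\left(t+\frac{3d_1}{2}\right)
    \ge\sin t\cdot\left(1-4\sin\frac{\pi}{12}\sin\frac{5\pi}{12}\right)=0.\]

  The right-hand side of \eqref{eq:second} is positive, so we may assume
  $d_1,d_4>0$. From $uv>d_3d_4$, we get
  $\tan\gamma\ge v+d_4>d_4(u+d_3)/u$. Therefore, the quotient of the right-hand
  side of \eqref{eq:second} by the left-hand side is greater than
  \begin{equation}\label{eq:quotient}
    \frac{\sin u}{u}\cdot\frac{\sin D}{D}\cdot\frac{(u+d_3)D}{d_1}\cdot\cos y.
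  \end{equation}
  As $D\le\pi/2-u$ and $\sin x\ge x(\pi-x)/\pi$ on $[0,\pi]$, we have
  \[\frac{\sin u}{u}\cdot\frac{\sin D}{D}
    \ge\frac{\sin u\cos u}{u(\pi/2-u)}\ge\frac2\pi.\]
  By \eqref{eq:region} and $d_3\ge d_1$, we have $uv>d_1(d_0+2d_2+d_4)$, and hence
  \[\frac{(u+d_3)D}{d_1}\ge D+2u+\frac{uv}{d_1}>D+2u+d_0+2d_2+d_4
    =\frac\pi2+u+y.\]
  Finally, $(\pi/2+y)\cos y\ge(\pi/2+y)(1-y^2/2)\ge\pi/2$ for $0\le y\le\pi/4$. So
  \eqref{eq:quotient} is at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pfaffian}]
  First, let $p_0,\dots,p_4$ lie on the sphere, and suppose that $|\Pf|>\pi^2/4$.
  As $\Pf$ is alternating, the points are distinct. By Lemmas~\ref{lem:gram}
  and~\ref{lem:polytope}, we may number them so that \eqref{eq:region} holds.

  A cyclic shift of the indices shifts the $d_j$ and preserves $u,v$. Complex
  conjugation changes the sign of $A$, so replacing $p_j$ by $\overline{p_{1-j}}$
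  replaces $d_j$ by $d_{1-j}$ and also preserves $u,v$. The second operation fixes
  $d_3$ and exchanges $d_0$ with $d_1$. Hence we may assume that
  $d_3=\max_j d_j$ and $d_0\le d_1$. We use the notation of
  Lemmas~\ref{lem:gram} and~\ref{lem:trigonometry}.

  By \eqref{eq:coordinates} and \eqref{eq:other_triples}, the three angles in
  \eqref{eq:determinant} are
  \begin{align*}
    A_{124}-A_{134}&=d_3-d_2=:\delta,\\
    A_{123}-A_{124}&=\gamma+d_1=:\varepsilon,\\
    A_{123}+A_{134}&=\pi/2+u+d_0.
  \end{align*}
  Since $\varepsilon+\delta=\pi/2-(u+d_0+2d_2)$, we can rewrite
  \eqref{eq:determinant} as
  \begin{align*}
    |b-ae^{-\ii\delta}-ce^{\ii\varepsilon}|^2
    &\le2ac\bigl(\sin(u+d_0+2d_2)-\sin(u+d_0)\bigr)\\
    &=4ac\cos(u+y)\sin d_2.
  \end{align*}
  Let $r:=\sin d_2/\sin y\in[0,1]$, with $r:=0$ if $y=0$. By the inequality of
  arithmetic and geometric means,
  \[|b-ae^{-\ii\delta}-ce^{\ii\varepsilon}|\le2a\cos(u+y)\sin y+cr/2.\]
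  We multiply the complex number on the left by $e^{-\ii\gamma}$ and take its real
  part. This gives
  \[b\cos\gamma\ge a\bigl(\cos(\gamma+\delta)-2\cos(u+y)\sin y\bigr)+cC,\]
  where $C:=\cos d_1-r/2$ is positive because $d_1<\pi/4$. Now
  \[0\le\gamma+\delta=\frac\pi2-(u+d_0+d_1+2d_2)\le\frac\pi2-(u+2y),\]
  so $\cos(\gamma+\delta)\ge\sin(u+2y)=\sin u+2\cos(u+y)\sin y$. Therefore,
  \begin{equation}\label{eq:linear}
    b\cos\gamma\ge a\sin u+cC.
  \end{equation}

  In our coordinates, \eqref{eq:ptolemy} reads
  \[\sqrt{b\sin D\sin(\gamma+y)}
    \le\sqrt{a\sin d_1\sin d_4}+\sqrt{c\sin d_0\sin(t+y)}.\]
  By the Cauchy--Schwarz inequality and \eqref{eq:linear},
  \[b\sin D\sin(\gamma+y)\le b\cos\gamma\cdot
    \left(\frac{\sin d_1\sin d_4}{\sin u}+\frac{\sin d_0\sin(t+y)}{C}\right).\]
  The first fraction is less than $\sin D\tan\gamma\cos y$ by \eqref{eq:second},
  and the second one is at most $\sin D\sin y$ by \eqref{eq:first}. As
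  $b\cos\gamma>0$, the right-hand side is less than
  \[b\sin D\cdot(\sin\gamma\cos y+\cos\gamma\sin y)=b\sin D\sin(\gamma+y).\]
  This contradiction proves the estimate on the sphere.

  For $p\in\BB^N$, let $\mu_p$ be the Euclidean harmonic measure on
  $\partial\BB^N$ seen from $p$; for $p\in\partial\BB^N$, let it be the point mass
  at $p$. In each variable, $\theta$ is bounded, harmonic on $\BB^N$, and
  continuous on the closed ball with the exception of at most one boundary point.
  Hence
  \[\theta(p,q)=\iint\theta(\xi,\eta)\,d\mu_p(\xi)\,d\mu_q(\eta).\]
  Every product in \eqref{eq:bordered} involves four different indices. So the
  Pfaffian of arbitrary points $p_0,\dots,p_4$ is the average of the Pfaffians of
  points on the sphere with respect to the probability measure
  $\mu_{p_0}\times\dots\times\mu_{p_4}$, and the estimate holds in general.

  Finally, five distinct points of the sphere on a complex line lie on a circle.
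  If they are numbered in cyclic order, then all $A_{ijk}$ with $i<j<k$ have the
  same value $\pm\pi/2$, and $\Pf=\pi^2/4$.
\end{proof}

\begin{remark}\label{rem:formal}
  The point of $Z$ with $d_0=\dots=d_4=0$ and $u=v=\pi/4$ has $\Pf=5\pi^2/16$. So
  some geometric input such as Lemma~\ref{lem:gram} is necessary.
\end{remark}

\section{Closed four-manifolds}\label{sec:manifolds}

We use two standard facts. First, $A$ is invariant under $\PU(N,1)$, and the
integral of $\omega$ over a triangle in $\BB^N$ with geodesic sides and vertices
$p,q,r$ is $2A(p,q,r)$, up to a sign which depends only on conventions; see
\cite{DomicToledo} and \cite[Section~7.1]{Goldman}. Second, alternation over the
orderings of the vertices is a map of real singular cochain complexes which
induces the identity on cohomology; see \cite[Appendix~B]{FujiwaraManning}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
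  Let $F:\widetilde X\to\BB^N$ be smooth and $\rho$-equivariant. For a singular
  simplex $\sigma$ of $X$, let $p_0,p_1,\dots$ be the images under $F$ of the
  vertices of a lift of $\sigma$. By the first fact and geodesic straightening,
  \[\kappa(\sigma):=2A(p_0,p_1,p_2)\]
  is a well-defined singular $2$-cocycle representing $\pm\omega_\rho$. By the
  second fact, $\omega_\rho^2$ is represented by the alternation of
  $\kappa\cup\kappa$, which is
  \[\Theta(\sigma)=\frac{4}{120}\sum_{(i,j,m,k,l)}\sgn(i,j,m,k,l)\cdot
    A_{ijm}A_{mkl},\]
  where the sum runs over all permutations of $(0,\dots,4)$.

  Moving $m$ to the front changes neither the sign of the permutation nor
  $A_{ijm}$. Hence the $24$ terms with $m=0$ add up to $8\Pf$. As $\Pf$ is
  alternating (Lemma~\ref{lem:identities}), the same holds for each of the five
  values of $m$. So $\Theta=\frac43\Pf$, and Theorem~\ref{thm:pfaffian} gives
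  $|\Theta(\sigma)|\le\pi^2/3$ for all $\sigma$.

  For any fundamental cycle $\sum a_i\sigma_i$ of $X$, we conclude that
  \[\left|\int_X\omega_\rho^2\right|=\left|\sum a_i\Theta(\sigma_i)\right|
    \le\frac{\pi^2}{3}\sum|a_i|.\]
  Taking the infimum proves the first statement. For $X=M=\Gamma\backslash\BB^2$
  and the inclusion $\rho:\Gamma\to\PU(2,1)$, the left-hand side is
  $16\pi^2\chi(M)/3$ by \eqref{eq:gauss_bonnet}, which proves the second one.
\end{proof}

\begin{remark}
  By the case of equality in Theorem~\ref{thm:pfaffian}, the supremum of
  $\frac43|\Pf|$ on the ball is exactly $\pi^2/3$. Improving the constant $16$ by
  the same argument would therefore require another invariant cocycle representing
  $\omega^2$. We do not know whether the upper bound $24$ of \cite{Pieters} is the
  answer to Question~\ref{que:main}.
\end{remark}

\end{document}
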